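\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{examplec}{Example 1 (continued)}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cN}{\mathcal{N}}

\title{Identifying Interdependent Values from\\ Variation in the Number of Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the symmetric affiliated values model of Milgrom and Weber when the researcher observes only sealed bids. This model is known not to be identified if the number of bidders is fixed. We determine what exogenous variation in that number adds. With an unbounded pool of potential bidders, the value functions are nonparametrically identified if and only if the reciprocals of the observed auction sizes have an infinite sum. If values are bounded and all sizes up to $N$ are observed, the value function for a fixed number of bidders is recovered up to a mean absolute error of order $N^{-1/2}$, and this order cannot be improved. These results use no functional form, bidder covariates, or ex post values.
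\end{abstract}

\section{Introduction}

Bidders often care about what their rivals know. An oil company would revise its valuation of a tract if it saw the surveys of its competitors, and a dealer would do the same for a bond. The standard framework for such markets is the affiliated values model of Milgrom and Weber (1982). Its primitives are the distribution of signals and the \emph{value function}, which gives a bidder's expected value conditional on the signals of all participants. Both are needed to measure surplus or to choose a reserve price. Laffont and Vuong (1996) showed that bids from auctions of one size do not identify the value function. Since then, identification has been obtained by restricting the model or by bringing in data other than bids.

Many datasets, however, contain auctions of different sizes. Exogenous variation in size is a standard tool for \emph{testing} whether values are private. To our knowledge, it has remained open whether this variation \emph{identifies} the general model. There is reason to doubt it. With $n$ bidders the value function has $n$ arguments, whereas each auction size reveals only one function of one argument about values.

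This paper answers the question with three results. First, suppose that values are bounded and all sizes up to $N$ are observed. We recover the value function for any fixed number of bidders up to a mean absolute error of order $N^{-1/2}$, uniformly over the model. Second, we construct observationally equivalent models that are this far apart, so the order is exact. Third, let $\cN$ be the set of observed sizes and let the pool of potential bidders be unbounded. The model is point identified if and only if
\[
\sum_{n\in\cN}\frac1n=\infty .
\]
Thus the even sizes identify the model and the perfect squares do not, although both include arbitrarily large auctions. We also show that finitely many sizes suffice when the common uncertainty has finitely many states.

Our strategy starts from an idea of Kashaev and Lazzati (2025). In their model of peer effects, an observed choice probability is a mixture over unobserved sets of active peers. Variation in the size of reference groups makes these mixtures triangular, and the choice rule is recovered recursively, one additional active peer at a time. We apply this idea to rivals. Call a rival \emph{strong} if her signal exceeds that of the bidder under study. A bid in an auction of size $n$ is a function of expected values that average over the unobserved number of strong rivals among the $N-n$ bidders who are absent. Varying $n$ recovers the expected value for each number of strong rivals. In their setting, behavior depends on counts of peers by assumption. Here values may depend on the entire profile of signals, and the main step is to prove that affiliation makes the count nearly sufficient.

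Our results relate to three strands of work. The first identifies interdependent values under additional structure (see Athey and Haile, 2007, for a survey). Hong and Shum (2002) use a parametric model. Li, Perrigne, and Vuong (2000), F\'evrier (2008), and He (2015) restrict the signal distribution or the value function in a pure common value model. Hendricks, Pinkse, and Porter (2003) observe ex post values. Somaini (2020) and Gimenes and Guerre (2020) obtain nonparametric identification from bidder-specific covariates, which make the bidders asymmetric. We need none of these ingredients, but we do need rich variation in auction size.

The second strand asks what can be learned without full identification. Athey and Haile (2002), Haile, Hong, and Shum (2003), and Compiani, Haile, and Sant'Anna (2020) use variation in competition to test for common values. Shneyerov (2006) identifies some counterfactual revenues. Tang (2011) bounds revenue under counterfactual reserve prices, and Syrgkanis, Tamer, and Ziani (2017) derive bounds that are robust to the information structure. We recover the value function itself, under the exogenous participation assumption on which the basic tests rely.

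The third strand uses variation in size with private values. The closest paper is Aradillas-L\'opez, Gandhi, and Quint (2013). They combine ascending auctions of different sizes through a recursion for order statistics and obtain bounds that tighten as the largest size grows. With private values each bidder knows her own value, so the difficulty addressed here does not arise.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:eq} recalls what equilibrium bids reveal. Section~\ref{sec:id} contains the main results. Section~\ref{sec:app} applies them to reserve prices, and Section~\ref{sec:conc} concludes. Appendix~\ref{app} collects the proofs.

\section{Model}\label{sec:model}

We first introduce the primitives and the data, and then state the assumptions.

\subsection{Signals, Values, and Data}

\paragraph{Signals and Values} There are $A$ risk-neutral potential bidders, $2\le A\le\infty$. Bidder $i$ observes a signal $X_i$ and has a value $U_i\ge0$, with $\E U_i<\infty$, which she need not observe. The pairs $(U_i,X_i)$ are exchangeable. Signals have no natural scale, so we normalize each $X_i$ to be uniform on $(0,1)$. For finite $n\le A$, let $g_n$ be the density of $(X_1,\dots,X_n)$ and let
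\[
v_n(x_1,\dots,x_n)=\E[U_1\mid X_1=x_1,\dots,X_n=x_n]
\]
be the value function. The pair $(g_n,v_n)$ determines expected payoffs in any mechanism that allocates the good among $n$ bidders on the basis of their messages.

\paragraph{Data} One good is sold in a sealed-bid auction, either first-price or second-price, with no reserve price. The \emph{size} of an auction is its number of bidders. For each $n$ in a set $\cN$ of sizes, $2\le n\le A$, the researcher knows the joint distribution of the $n$ bids.

\begin{example}
Let $A=\infty$ and let $\theta$ be uniform on $[-1/2,1/2]$. Given $\theta$, signals are independent, with density and distribution function
\[
f(x\mid\theta)=1+\theta(2x-1),\qquad F(x\mid\theta)=x-\theta x(1-x).
\]
Values are $U_i=1+X_i+\theta$. They have a private component $X_i$ and a common component $\theta$, about which every signal is informative. \hfill$\square$
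\end{example}

\subsection{Main Assumptions}

The first two assumptions hold for every finite $n\le A$. We write $\vee$ and $\wedge$ for the componentwise maximum and minimum.

\begin{assumption}[Affiliation]\label{a1}
The density $g_n$ is positive and continuous on $(0,1)^n$ and satisfies $g_n(\mathbf x\vee\mathbf x')g_n(\mathbf x\wedge\mathbf x')\ge g_n(\mathbf x)g_n(\mathbf x')$. For $n\ge2$, $g_{n-1}=\int g_n\,dx_n$ at every point.
\end{assumption}

\begin{assumption}[Monotone Values]\label{a2}
The function $v_n$ is continuous on $(0,1)^n$, nondecreasing in each argument, and strictly increasing in $x_1$. For $n\ge2$, $v_{n-1}g_{n-1}=\int v_ng_n\,dx_n$ at every point.
\end{assumption}

These are the usual restrictions of the Milgrom--Weber model. The two integral identities hold almost everywhere by definition, and requiring them everywhere is a regularity condition. We do not assume that signals are conditionally independent or that values have an index structure. Affiliated private values, the lognormal pure common value model, and Example 1 are all covered.

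\begin{assumption}[Exogenous Participation]\label{a3}
In an auction of size $n$, the size is common knowledge, and the values and signals of the participants are distributed as $(U_i,X_i)_{i\le n}$.
\end{assumption}

Assumption~\ref{a3} is the exclusion restriction used by Athey and Haile (2002) and Haile, Hong, and Shum (2003). A \emph{model} is a distribution of $(U_i,X_i)_{i}$ that satisfies Assumptions~\ref{a1}--\ref{a3}. Two models are \emph{equivalent} if they generate the same distribution of bids for every $n\in\cN$. An object is \emph{identified} if any two equivalent models agree on it.

\section{Equilibrium Behavior}\label{sec:eq}

Bids depend on the expected value of a bidder who is tied for the highest signal,
\[
w_n(x)=\E[U_1\mid X_1=X_2=x,\ X_j<x\text{ for }3\le j\le n].
\]
We call $w_n$ the \emph{pivotal value}. It is strictly increasing in $x$. Let $h_n(x)$ be the ratio of the density to the distribution function of $\max_{2\le j\le n}X_j$ given $X_1=x$, both evaluated at $x$.

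Bidders play the symmetric increasing equilibrium of Milgrom and Weber (1982, Theorems 6 and 14). In a second-price auction the strategy is $\beta_n=w_n$. In a first-price auction it is
\begin{equation}\label{eq:beta}
\beta_n(x)=w_n(x)-\int_0^x\exp\Big(-\int_s^xh_n(t)\,dt\Big)dw_n(s).
\end{equation}
The next result is well known (Laffont and Vuong, 1996; Haile, Hong, and Shum, 2003).

\begin{proposition}\label{p:known}
The distribution of bids in auctions of size $n$ and the pair $(g_n,w_n)$ determine each other.
\end{proposition}

The question is therefore what the functions $(w_n)_{n\in\cN}$ reveal about the value functions.

\section{Identification of the Model}\label{sec:id}

\subsection{Values Given the Number of Strong Rivals}

Fix a finite $N\le A$ and let $X_1=x$. Bidder $j$ is strong if $X_j>x$. Define
\begin{align*}
a_k(x)&=\E[U_1\mid X_1=X_2=x,\ \text{exactly $k$ of bidders $3,\dots,N$ are strong}],\\
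b_k(x)&=\E[U_1\mid X_1=x,\ \text{exactly $k$ of bidders $2,\dots,N$ are strong}],
\end{align*}
for $0\le k\le N-2$ and $0\le k\le N-1$, respectively. The pivotal value at size $n\le N$ conditions on nothing about bidders $n+1,\dots,N$. Hence it is the mixture
\begin{equation}\label{eq:mix}
w_n(x)=\sum_{k=0}^{N-n}p_{n,k}(x)\,a_k(x),
\end{equation}
where $p_{n,k}(x)$ is the probability that $k$ of these absent bidders are strong, given $X_1=X_2=x$ and $X_3,\dots,X_n<x$. Each reduction of $n$ by one adds one unknown to \eqref{eq:mix}.

\begin{proposition}\label{p:rec}
If $\{m,\dots,N\}\subseteq\cN$, then $a_0,\dots,a_{N-m}$ are identified. Moreover, in every model,
\[
b_0\le a_0\le b_1\le a_1\le\dots\le a_{N-2}\le b_{N-1}.
\]
\end{proposition}

\begin{examplec}
Take $N=3$ and $x=1/2$. The bids reveal $w_3=3/2-1/24$, $w_2=3/2$, and $p_{2,0}=p_{2,1}=1/2$. The larger auction gives $a_0=w_3$. The smaller one then gives $a_1=2w_2-w_3=3/2+1/24$. The expected value $b_1$ of a bidder who ranks second out of three is thus within $1/24$ of $3/2$. Its true value is $3/2$. \hfill$\square$
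\end{examplec}

\subsection{Bounded Auction Sizes}

We now pass from counts to the value function. For $2\le m\le N$, let
\[
K=\#\{j:\ m<j\le N,\ X_j>X_1\}
\]
be the number of strong bidders outside the first $m$, and define
\[
\hat v_m(X_1,\dots,X_m)=\E[a_K(X_1)\mid X_1,\dots,X_m].
\]
This expectation involves only $g_N$ and $a_0,\dots,a_{N-m}$.

\begin{proposition}\label{p:upper}
If $\{m,\dots,N\}\subseteq\cN$, then $\hat v_m$ is identified. If, in addition, values lie in $[0,1]$, then
\[
\E\big|v_m(X_1,\dots,X_m)-\hat v_m(X_1,\dots,X_m)\big|\le\frac{12\,(m-1)}{\sqrt{N-m+1}}.
\]
\end{proposition}

The argument has two parts. Suppose that Bidder 2 is strong and that $k$ other rivals are strong too. Whatever Bidder 2's exact signal is, Bidder 1's expected value is at least $a_k$. Its average over these signals is $b_{k+1}$. The exact signal therefore matters little on average whenever $b_{k+1}-a_k$ is small. Next, affiliation forces the count to be spread over a range of order at least $\sqrt N$, as a binomial variable is. The gaps in Proposition~\ref{p:rec} sum to at most one, so the gap at the realized count is on average of order at most $N^{-1/2}$.

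We have not optimized the constant. No other use of the data can improve the order.

\begin{proposition}\label{p:lower}
There is $c>0$ with the following property. For every $N\ge2$ there are two models with $A=N$ and values in $[0,1]$ that generate the same bids at all sizes $2,\dots,N$, and whose value functions satisfy
\[
\E|v_m-v_m'|\ge c/\sqrt N\qquad\text{for all }2\le m\le N.
\]
\end{proposition}

Hence, for each fixed $m\ge2$, with $A=N$ and $\cN=\{2,\dots,N\}$, the largest possible $L^1$ diameter of the identified set for $v_m$ is of exact order $N^{-1/2}$.

\subsection{Point Identification}

The next proposition is our main result. It allows for unbounded values and for arbitrary gaps in $\cN$.

\begin{proposition}\label{p:main}
Let $A=\infty$.
\begin{enumerate}
\item[(i)] If $\sum_{n\in\cN}1/n=\infty$, then $g_m$ and $v_m$ are identified for every $m\ge1$.
\item[(ii)] If $\sum_{n\in\cN}1/n<\infty$, then there are two equivalent models, with bounded values and the same signal distribution, such that $v_m\ne v_m'$ for every $m\ge1$.
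\end{enumerate}
\end{proposition}

Suitably weighted, the pivotal values at a given $x$ are the moments of a measure on $[0,1]$. Under the condition in part (i), M\"untz's theorem supplies the moments that correspond to unobserved sizes, and the recursion can then be run for every $N$. For part (ii) we perturb the values in Example 1 in a direction that no observed size detects.

Part (i) covers the mineral rights model, in which $U_i=V$ for all $i$ and signals are i.i.d.\ given $V$. Suppose that different values of $V$ induce different signal distributions. Then $V$ is almost surely a function of the infinite signal sequence, and $V=\lim_m v_m(X_1,\dots,X_m)$ by martingale convergence. Thus the joint distribution of $V$ and the normalized signals is identified.

Part (ii) concerns the unrestricted model, and smaller models may need fewer sizes. One such case follows.

\begin{assumption}[Finitely Many States]\label{a4}
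The pairs $(U_i,X_i)$ are i.i.d.\ given an unobserved state that takes at most $J$ values, each with positive probability. The signal densities $f_l$ in the different states are distinct, positive, and continuous, and $f_{l+1}/f_l$ is nondecreasing. The functions $u_l(x)=\E[U_1\mid X_1=x,\text{ state }l]$ are continuous.
\end{assumption}

\begin{proposition}\label{p:finite}
Suppose that $\cN$ contains at least $J$ sizes, one of which is at least $2J-1$. Then every $g_m$ and $v_m$ is identified among the models that satisfy Assumption~\ref{a4}.
\end{proposition}

For instance, auctions with two and three bidders identify any two-state model.

\section{Application to Reserve Prices}\label{sec:app}

Let
\[
\bar v_n(x)=\E[U_1\mid X_1=x,\ X_2,\dots,X_n<x]
\]
be the expected value of a winner with signal $x$. Under a reserve price $R$, the lowest signal that bids is $\inf\{x:\bar v_n(x)\ge R\}$. This threshold, together with $R$, $g_n$, and $w_n$, determines equilibrium revenue in both formats (Milgrom and Weber, 1982, Section 7). Under the conditions of Proposition~\ref{p:main}(i) or Proposition~\ref{p:finite}, surplus and revenue at every reserve price are therefore identified.

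With bounded sizes we obtain pointwise bounds. Let $q_k(x)$ be the probability that $k$ of bidders $n+1,\dots,N$ are strong, given $X_1=x$ and $X_2,\dots,X_n<x$. Set $a_{-1}=0$.

\begin{proposition}\label{p:res}
If $\{n,\dots,N\}\subseteq\cN$, then for every $x$,
\[
\sum_{k=0}^{N-n}q_k(x)\,a_{k-1}(x)\ \le\ \bar v_n(x)\ \le\ \sum_{k=0}^{N-n}q_k(x)\,a_k(x),
\]
and both bounds are identified. If values lie in $[0,1]$, the width of this interval, averaged over the winner's signal, is at most $6n/\sqrt{N-n+1}$.
\end{proposition}

When $N=n$, the upper bound is the familiar inequality $\bar v_n\le w_n$. Bids from larger auctions produce an interval that shrinks to a point on average.

\section{Concluding Remarks}\label{sec:conc}

The failure of identification in the symmetric affiliated values model can be overcome with bids alone. Variation in auction size reveals a bidder's expected value for each number of strong rivals, and affiliation makes this number nearly as informative as the signals of any fixed group of rivals. We have characterized the sets of sizes that give point identification and found the exact order of the ambiguity that remains when sizes are bounded.

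The analysis requires symmetric bidders, exogenous participation, and data on all bids. It does not allow for auction characteristics that are seen by the bidders but not by the researcher. We also do not study estimation. The recursion takes high-order differences across sizes, so an estimator based on it is likely to need regularization.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Aradillas-L\'opez, A., A. Gandhi, and D. Quint (2013). Identification and inference in ascending auctions with correlated private values. \emph{Econometrica} 81.
\item Athey, S. and P. Haile (2002). Identification of standard auction models. \emph{Econometrica} 70.
\item Athey, S. and P. Haile (2007). Nonparametric approaches to auctions. \emph{Handbook of Econometrics} 6A.
\item Compiani, G., P. Haile, and M. Sant'Anna (2020). Common values, unobserved heterogeneity, and endogenous entry in US offshore oil lease auctions. \emph{Journal of Political Economy} 128.
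\item Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.
\item F\'evrier, P. (2008). Nonparametric identification and estimation of a class of common value auction models. \emph{Journal of Applied Econometrics} 23.
\item Gimenes, N. and E. Guerre (2020). Nonparametric identification of an interdependent value model with buyer covariates from first-price auction bids. \emph{Journal of Econometrics} 219.
\item Haile, P., H. Hong, and M. Shum (2003). Nonparametric tests for common values at first-price sealed-bid auctions. NBER Working Paper 10105.
\item He, M. (2015). Nonparametric identification and estimation of pure common value auction models with an application to U.S. OCS wildcat auctions. Working paper, University of Washington.
\item Hendricks, K., J. Pinkse, and R. Porter (2003). Empirical implications of equilibrium bidding in first-price, symmetric, common value auctions. \emph{Review of Economic Studies} 70.
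\item Hong, H. and M. Shum (2002). Increasing competition and the winner's curse: Evidence from procurement. \emph{Review of Economic Studies} 69.
\item Karlin, S. and Y. Rinott (1980). Classes of orderings of measures and related correlation inequalities. I. \emph{Journal of Multivariate Analysis} 10.
\item Kashaev, N. and N. Lazzati (2025). Discrete choice with endogenous peer selection. arXiv:2511.21446.
\item Laffont, J.-J. and Q. Vuong (1996). Structural analysis of auction data. \emph{American Economic Review} 86.
\item Li, T., I. Perrigne, and Q. Vuong (2000). Conditionally independent private information in OCS wildcat auctions. \emph{Journal of Econometrics} 98.
\item Luxemburg, W. and J. Korevaar (1971). Entire functions and M\"untz--Sz\'asz type approximation. \emph{Transactions of the American Mathematical Society} 157.
\item Milgrom, P. and R. Weber (1982). A theory of auctions and competitive bidding. \emph{Econometrica} 50.
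\item Rudin, W. (1987). \emph{Real and Complex Analysis}, 3rd ed. McGraw-Hill.
\item Shneyerov, A. (2006). An empirical study of auction revenue rankings: The case of municipal bonds. \emph{RAND Journal of Economics} 37.
\item Somaini, P. (2020). Identification in auction models with interdependent costs. \emph{Journal of Political Economy} 128.
\item Syrgkanis, V., E. Tamer, and J. Ziani (2017). Inference on auctions with weak assumptions on information. arXiv:1710.03830.
\item Tang, X. (2011). Bounds on revenue distributions in counterfactual auctions with reserve prices. \emph{RAND Journal of Economics} 42.
\item Vandermeulen, R. and C. Scott (2019). An operator theoretic approach to nonparametric mixture models. \emph{Annals of Statistics} 47.
\end{list}}

\appendix
\section{Proofs}\label{app}

A \emph{box} is a product of subintervals of $(0,1)$, where single points count as intervals. Expectations conditional on a box are computed by restricting $g_N$ to it and integrating over the nondegenerate sides. We use the following consequence of Assumption~\ref{a1} (Milgrom and Weber, 1982, Theorem 5; see also Karlin and Rinott, 1980).
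\begin{quote}
(M) If $\psi\ge0$ is nondecreasing on $(0,1)^N$, then the expectation of $\psi(X_1,\dots,X_N)$ conditional on a box is nondecreasing in the endpoints of every side.
\end{quote}
Given $x$, write $L=(0,x)$ and $H=(x,1)$. Let $\langle I_2,\dots,I_N\rangle$ be the expectation of $v_N$ conditional on the box $\{x\}\times I_2\times\dots\times I_N$. It is finite by Assumption~\ref{a2}, and by exchangeability it does not depend on the order of the sides. Exponents denote repeated sides. Suppressing the argument $x$,
\[
a_k=\langle\{x\},H^k,L^{N-2-k}\rangle,\qquad b_k=\langle H^k,L^{N-1-k}\rangle .
\]

\subsection{Proof of Proposition~\ref{p:known}}
Assumptions~\ref{a1} and~\ref{a2} and Scheff\'e's lemma imply that $w_n$ and $h_n$ are continuous. In the first-price auction, \eqref{eq:beta} then gives $\beta_n'=h_n(w_n-\beta_n)>0$. In both formats $\beta_n$ is thus continuous and strictly increasing. Since $X_i$ is uniform, $\beta_n$ is the quantile function of a bid. Inverting it recovers the joint distribution of signals, and hence $g_n$ and $h_n$. Finally, $w_n=\beta_n$ in the second-price auction and $w_n=\beta_n+\beta_n'/h_n$ in the first-price auction. Conversely, $(g_n,w_n)$ determines $\beta_n$ and therefore the distribution of bids.

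\subsection{Proof of Proposition~\ref{p:rec}}
By the integral identities, $w_n=\langle\{x\},L^{n-2},(0,1)^{N-n}\rangle$. Splitting each of the last $N-n$ sides into $L$ and $H$ gives \eqref{eq:mix}. The weights $p_{n,k}$ are positive and are determined by $g_N$. Hence $a_0=w_N$ and, for $k=1,\dots,N-m$,
\[
a_k=\frac{1}{p_{N-k,k}}\Big(w_{N-k}-\sum_{j<k}p_{N-k,j}\,a_j\Big).
\]
So $a_0,\dots,a_{N-m}$ are determined by $g_N$ and $w_m,\dots,w_N$, which are identified. Raising one side from $L$ to $\{x\}$ and then to $H$, (M) gives $b_k\le a_k\le b_{k+1}$.

\subsection{Proof of Proposition~\ref{p:upper}}
Identification of $\hat v_m$ follows from Proposition~\ref{p:rec}. For the bound, let
\[
r=m-1,\qquad \bar U_N=\E[U_1\mid X_1,\dots,X_m,K],\qquad \kappa(x)=\max_k\Pr(K=k\mid X_1=x).
\]
The next two lemmas do not require bounded values.

\begin{lemma}\label{l1}
For all $x$ and $0\le k\le N-m$,
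\[
\E\big[\,|\bar U_N-a_k(x)|\ \big|\ X_1=x,K=k\big]\le2\big(b_{k+r}(x)-b_k(x)\big).
\]
\end{lemma}

\begin{proof}
Let $Z=(X_2,\dots,X_m)$. On the conditioning event, $\bar U_N=e(Z)$, where
\[
e(z)=\langle\{z_1\},\dots,\{z_r\},H^k,L^{N-m-k}\rangle.
\]
Fix $D\subseteq\{1,\dots,r\}$. Let $\E_D$ denote the expectation given $X_1=x$, $K=k$, $Z_j\in H$ for $j\in D$, and $Z_j\in L$ for $j\notin D$. For functions of $Z$, exchangeability allows us to replace the event $K=k$ by the box $H^k\times L^{N-m-k}$. It suffices to prove the bound under each $\E_D$. Define
\[
e^*(z)=\langle(\{z_j\})_{j\in D},H^{r-|D|},H^k,L^{N-m-k}\rangle,
\]
which is nondecreasing in $z$ by (M).

Take $z$ with $z_j\in H$ for $j\in D$ and $z_j\in L$ otherwise. Raising the sides outside $D$ to $H$ gives $e(z)\le e^*(z)$. Also,
\[
a_k=\langle\{x\},L^{r-1},H^k,L^{N-m-k}\rangle\le e^*(z),
\]
because each of the first $r$ sides of $e^*(z)$ lies above $x$. Hence $(e(z)-a_k)^+\le e^*(z)-a_k$.

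By (M) applied to $e^*$, and by iterated expectations,
\[
\E_D\,e^*(Z)\le\E_{\{1,\dots,r\}}\,e^*(Z)=b_{k+r},\qquad \E_D\,e(Z)=b_{k+|D|}\ge b_k .
\]
Using $|d|=2d^+-d$ and $a_k\ge b_k$, we obtain
\[
\E_D|e(Z)-a_k|\le2(b_{k+r}-a_k)+(a_k-b_k)\le2(b_{k+r}-b_k).\qedhere
\]
\end{proof}

\begin{lemma}\label{l2}
$\E\,\kappa(X_1)\le6/\sqrt{N-m+1}$.
\end{lemma}

\begin{proof}
Let $n=N-m$. The case $n=0$ is trivial, so let $n\ge1$. Put $\gamma(k)=(k+1)^{-1/2}+(n-k+1)^{-1/2}$.

\emph{Step 1.} Let $B$ be binomial with parameters $n$ and $\rho\in(0,1)$. We claim that
\[
\max_k\Pr(B=k)\le\sqrt2\,\E\gamma(B).
\]
By symmetry, assume $\rho\le1/2$. For $|t|\le\pi$,
\[
|\E e^{itB}|=\big(1-4\rho(1-\rho)\sin^2(t/2)\big)^{n/2}\le\exp\big(-2n\rho(1-\rho)t^2/\pi^2\big).
\]
Fourier inversion gives $\Pr(B=k)\le\sqrt{\pi/(8n\rho(1-\rho))}\le(n\rho)^{-1/2}$. Therefore
\[
\Pr(B=k)\le\min\{1,(n\rho)^{-1/2}\}\le\sqrt2\,(1+n\rho)^{-1/2}\le\sqrt2\,\E(B+1)^{-1/2},
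\]
where the last step is Jensen's inequality.

\emph{Step 2.} Fix $x$ and write $\Pr(K=k\mid X_1=x)=\binom nk s_k$, with $s_k>0$. Given that $k$ specified bidders among $m+2,\dots,N$ are strong and the others among them are not, Bidder $m+1$ is strong with probability $s_{k+1}/(s_k+s_{k+1})$. By (M), this is nondecreasing in $k$. So $\log s_k$ is convex in $k$.

Let $k^*$ attain $\kappa(x)$. A supporting line at $k^*$ gives $\tau>0$ with $s_k\ge s_{k^*}\tau^{k-k^*}$ for all $k$. Take $B$ as in Step 1 with $\rho=\tau/(1+\tau)$. Then, for some $\lambda>0$, we have $\Pr(K=k\mid X_1=x)\ge\lambda\Pr(B=k)$ for all $k$, with equality at $k^*$. Consequently,
\[
\kappa(x)=\lambda\Pr(B=k^*)\le\sqrt2\,\lambda\,\E\gamma(B)\le\sqrt2\,\E[\gamma(K)\mid X_1=x].
\]

\emph{Step 3.} Signals are exchangeable and ties have probability zero, so $K$ is unconditionally uniform on $\{0,\dots,n\}$. Thus $\E\gamma(K)\le4/\sqrt{n+1}$. The lemma follows because $4\sqrt2<6$.
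\end{proof}

Now let values lie in $[0,1]$. The sequence $b_k$ is nondecreasing and lies in $[0,1]$, so $\sum_k(b_{k+r}-b_k)\le r$. Since $v_m-\hat v_m=\E[\bar U_N-a_K(X_1)\mid X_1,\dots,X_m]$, the two lemmas give
\[
\E|v_m-\hat v_m|\le\E|\bar U_N-a_K(X_1)|\le2r\,\E\kappa(X_1)\le\frac{12r}{\sqrt{N-m+1}}.
\]

\subsection{Proof of Proposition~\ref{p:lower}}
Let signals be independent and uniform, and put $M=N-1$. Fix three smooth functions that do not depend on $N$:
\begin{itemize}
\item $\chi\neq0$, with compact support in $(0,1/2)$;
\item $\eta\ne0$, with compact support in $(1/2,1)$, $|\eta|\le1$, and $\int\eta=0$;
\item $G:\mathbb R^2\to[0,1]$, supported in $[-2,2]^2$ and equal to one on $[-1,1]^2$.
\end{itemize}
For rivals' signals $z\in(0,1)^M$, let $S=M^{-1/2}\sum_j(z_j-1/2)$ and $T=M^{-1/2}\sum_j\eta(z_j)$. Let $S_{-j}$ and $T_{-j}$ be the same sums without the $j$-th term. For smooth $\Gamma$ supported in $[-2,2]^2$, define
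\[
\Delta_\Gamma(z)=M^{-1/2}\sum_{j=1}^M\eta(z_j)\,\Gamma(S_{-j},T_{-j}).
\]
With $\Phi$ the standard normal distribution function, set $U_i=v^\varepsilon_N(X_i,X_{-i})$, where
\[
v_N^\varepsilon(x,z)=\tfrac14\big(1+x+\Phi(S)+\varepsilon\chi(x)\Delta_G(z)\big).
\]
We compare $\varepsilon=0$ with a small $\varepsilon>0$.

\emph{Both are models.} Replacing $\Gamma(S_{-j},T_{-j})$ by $\Gamma(S,T)$ changes each summand by $O(M^{-1/2})$. Hence $\Delta_\Gamma=T\,\Gamma(S,T)+O(1)$. Since $|T\,\Gamma(S,T)|\le2\sup|\Gamma|$, the function $\Delta_\Gamma$ is bounded uniformly in $z$ and $M$. Let $G_1,G_2$ be the partial derivatives of $G$. Then
\[
\frac{\partial\Delta_G}{\partial z_i}=M^{-1/2}\Big[\eta'(z_i)G(S_{-i},T_{-i})+\Delta^{(i)}_{G_1}+\eta'(z_i)\Delta^{(i)}_{G_2}\Big],
\]
where the superscript means that the summand $j=i$ is omitted. The bracket is uniformly bounded, and it vanishes when $|S|>3$. When $|S|\le3$, we have $\partial\Phi(S)/\partial z_i\ge M^{-1/2}\Phi'(3)$. So there is $\varepsilon>0$, independent of $N$, for which $v_N^\varepsilon$ takes values in $[0,1]$, is strictly increasing in $x$, and is nondecreasing in $z$. It is also smooth and symmetric in $z$. The functions $v_n^\varepsilon$, $n<N$, are its integrals and inherit these properties.

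\emph{They are equivalent.} If $\chi(x)=0$, the two pivotal values at $x$ agree. Otherwise $x<1/2$. The pivotal value at size $n$ conditions on $z_1=x$ and $z_2,\dots,z_{n-1}<x$, so $\eta(z_j)=0$ for $j\le n-1$. For $j\ge n$, the signal $z_j$ is uniform and independent of $(S_{-j},T_{-j})$, so the $j$-th summand of $\Delta_G$ has conditional mean zero. Thus $w_n$ does not depend on $\varepsilon$, and Proposition~\ref{p:known} applies.

\emph{They are far apart.} The same independence gives
\[
v_2^\varepsilon(x,z_1)-v_2^0(x,z_1)=\tfrac\varepsilon4\,\chi(x)\,\eta(z_1)\,M^{-1/2}\,\E G(S_{-1},T_{-1}).
\]
Since $\E S_{-1}^2\le1/12$ and $\E T_{-1}^2\le1/2$, Chebyshev's inequality gives $\E G(S_{-1},T_{-1})\ge5/12$. This proves the claim for $m=2$. For $m>2$ it follows from Jensen's inequality, because $v_2=\E[v_m\mid X_1,X_2]$.

\subsection{Proof of Proposition~\ref{p:main}(i)}
We use two classical results. By Hausdorff's theorem, a sequence $(c_k)_{k\ge0}$ with $\sum_{i=0}^j(-1)^i\binom ji c_{k+i}\ge0$ for all $j,k\geq0$ is the moment sequence of a finite measure on $[0,1]$ (Feller, 1971, Section VII.3). By M\"untz's theorem, if $\Lambda$ is a set of positive integers with $\sum_{k\in\Lambda}1/k=\infty$, then $1$ and the powers $t^k$, $k\in\Lambda$, span a dense subspace of $C[0,1]$ (Rudin, 1987, Theorem 15.26).

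Take two equivalent models, and mark the objects of the second with a prime. Since $\cN$ is unbounded, they have the same $g_n$ for every $n$.

\emph{Step 1: $w_n=w_n'$ for all $n\ge3$.} Fix $x$ and let
\[
c_{j,k}=\int_{H^j\times L^k}(v_{j+k+2}\,g_{j+k+2})(x,x,z)\,dz\ \ge0,\qquad c_k=c_{0,k}.
\]
Assumption~\ref{a2} and symmetry give $c_{j+1,k}=c_{j,k}-c_{j,k+1}$. By induction, $c_{j,k}=\sum_{i=0}^j(-1)^i\binom ji c_{k+i}$. So $c_k=\int t^k\,d\nu(t)$ for a finite measure $\nu$ on $[0,1]$, and likewise $c_k'=\int t^k\,d\nu'(t)$. Moreover,
\[
c_{n-2}=w_n(x)\int_{L^{n-2}}g_n(x,x,z)\,dz,
\]
so $c_{n-2}=c_{n-2}'$ for $n\in\cN$.

Let $\sigma=\nu-\nu'$, and let $\delta_0$ be the unit mass at zero. The signed measure $\sigma-\sigma([0,1])\delta_0$ integrates to zero the constant function and each $t^{n-2}$ with $n\in\cN$, $n\ge3$. By M\"untz's theorem it is zero. Hence $c_k=c_k'$ for all $k\ge1$, which proves the step.

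\emph{Step 2: in either model, $\bar U_N-a_K(X_1)\to0$ in probability as $N\to\infty$.} Fix $m\ge3$ and let $r=m-1$. By Lemma~\ref{l1},
\[
\E\min\{1,|\bar U_N-a_K(X_1)|\}\le\E\min\big\{1,\,2\big(b_{K+r}(X_1)-b_K(X_1)\big)\big\}.
\]
Fix $C>0$. Given $X_1=x$, divide the values of $k$ into three groups.
\begin{itemize}
\item Over the $k$ with $b_{k+r}\le C$, the differences $b_{k+r}-b_k$ sum to at most $rC$. These $k$ contribute at most $2rC\kappa(x)$.
\item At most $r$ values of $k$ satisfy $b_k\le C<b_{k+r}$. They contribute at most $r\kappa(x)$.
\item The remaining $k$ contribute at most $\Pr(b_K(x)>C\mid X_1=x)$.
\end{itemize}
Let $K^*\ge K$ be the number of strong bidders among $2,\dots,N$. Then $\E b_K(X_1)\le\E b_{K^*}(X_1)=\E U_1$. By Markov's inequality and Lemma~\ref{l2},
\[
\E\min\{1,|\bar U_N-a_K(X_1)|\}\le\frac{6r(2C+1)}{\sqrt{N-m+1}}+\frac{\E U_1}{C}.
\]
Let $N\to\infty$ and then $C\to\infty$.

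\emph{Step 3.} By Step 1 and the recursion in the proof of Proposition~\ref{p:rec}, the two models have the same $a_0,\dots,a_{N-m}$ for every $N\ge m$. Both $\bar U_N$ and $\bar U_N'$ are functions of the signals, whose distribution is common to the two models. By Step 2, $\bar U_N-\bar U_N'\to0$ in probability. Each of the two sequences is uniformly integrable, because it consists of conditional expectations of one integrable variable. Hence
\[
\E|v_m-v_m'|\le\E|\bar U_N-\bar U_N'|\to0 .
\]
By continuity, $v_m=v_m'$ everywhere. This holds for all $m\ge3$, and integration gives it for $m=1,2$.

\subsection{Proof of Proposition~\ref{p:main}(ii)}
The next lemma is of a type due to Luxemburg and Korevaar (1971). We include a proof for completeness.

\begin{lemma}\label{l3}
If $\sum_{n\in\cN}1/n<\infty$, there is a smooth $\varphi\ne0$ with support in $(0.4,0.6)$ such that $\int\varphi(t)t^{n-2}\,dt=0$ for all $n\in\cN$.
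\end{lemma}

\begin{proof}
Choose $n_0$ with $\sum_{n\in\cN,\,n>n_0}4/n\le0.05$. Start from a smooth function $\zeta$ supported in $[-0.05,0.05]$ with $\int\zeta=1$. For each $n\in\cN$ in increasing order, replace $\zeta$ by
\[
\zeta+\zeta'/n\quad\text{if }n\le n_0,\qquad\qquad \omega_n*(\zeta-\zeta''/n^2)\quad\text{if }n>n_0.
\]
Here $\omega_n$ is the density of the sum of two independent uniform variables on $[-2/n,2/n]$. Each step multiplies the transform $\int\zeta(s)e^{ys}\,ds$ by an entire function of $y$ that equals one at $y=0$ and zero at $y=n$. The support stays in $[-0.1,0.1]$.

For $n>n_0$, the step multiplies the Fourier transform at frequency $n\xi$ by
\[
(1+\xi^2)\frac{\sin^22\xi}{4\xi^2}=\cos^2\xi\,\Big(\frac{\sin^2\xi}{\xi^2}+\sin^2\xi\Big)\in[0,1].
\]
The Fourier transforms therefore converge pointwise and are dominated by one rapidly decreasing function. So the iterates converge uniformly to a smooth $\zeta_\infty$ supported in $[-0.1,0.1]$. It satisfies $\int\zeta_\infty=1$ and $\int\zeta_\infty(s)e^{ns}\,ds=0$ for all $n\in\cN$. Take $\varphi(t)=t\,\zeta_\infty(\log2t)$.
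\end{proof}

Use the signals of Example 1. They are affiliated with $\theta$, because $\partial^2\log f/\partial x\,\partial\theta=2/f^2>0$. Let $\chi$ be smooth, positive on $(0.49,0.51)$, and zero elsewhere. Set $U_i=u_\varepsilon(X_i,\theta)$, where
\[
u_\varepsilon(x,\theta)=1+x+\theta+\varepsilon\,\chi(x)\,\frac{\varphi(F(x\mid\theta))}{f(x\mid\theta)^2}.
\]
For small $\varepsilon\ge0$, this function is positive, bounded, smooth, and strictly increasing in both arguments. By (M), applied to $\theta$ and the signals, it defines a model. We compare $\varepsilon=0$ with a small $\varepsilon>0$.

The pivotal value is
\[
w_n(x)=\frac{\int u_\varepsilon(x,\theta)f(x\mid\theta)^2F(x\mid\theta)^{n-2}\,d\theta}{\int f(x\mid\theta)^2F(x\mid\theta)^{n-2}\,d\theta}.
\]
When $\chi(x)>0$, the range of $t=F(x\mid\theta)$ contains $[0.4,0.6]$. After changing variables from $\theta$ to $t$, the part of the numerator that depends on $\varepsilon$ is
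\[
\frac{\varepsilon\chi(x)}{x(1-x)}\int\varphi(t)t^{n-2}\,dt.
\]
This is zero for $n\in\cN$, so the two models are equivalent by Proposition~\ref{p:known}.

Under the same change of variables, $f=\big(x^2-(2x-1)t\big)/\big(x(1-x)\big)$. Hence, with $s=(2x-1)/x^2$,
\[
v_1^\varepsilon(x)-v_1^0(x)=\varepsilon\chi(x)\int\frac{\varphi(t)\,dt}{x^2-(2x-1)t}=\frac{\varepsilon\chi(x)}{x^2}\sum_{k\ge0}s^k\int\varphi(t)t^k\,dt .
\]
As $x$ ranges over $(0.49,0.51)$, $s$ ranges over an interval around zero contained in $(-0.1,0.1)$. Since $\varphi\ne0$, some moment of $\varphi$ is nonzero, and the power series does not vanish identically on this interval. Thus $v_1^\varepsilon\ne v_1^0$. Because $v_1=\E[v_m\mid X_1]$ and the signal distribution is the same, $v_m^\varepsilon\ne v_m^0$ for every $m$.

\subsection{Proof of Proposition~\ref{p:finite}}
Vandermeulen and Scott (2019) show that a mixture of at most $J$ distinct distributions is determined, among all such mixtures, by the law of $2J-1$ conditionally i.i.d.\ draws. So the number of states $J'\le J$, their probabilities $\mu_l$, and the densities $f_l$ are identified. Let $F_l$ be the corresponding distribution functions. The likelihood ratios are nondecreasing and nonconstant, so $F_1(x)>\dots>F_{J'}(x)>0$ for every $x\in(0,1)$. For each $n\in\cN$, Proposition~\ref{p:known} identifies
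\[
w_n(x)\int_{L^{n-2}}g_n(x,x,z)\,dz=\sum_{l=1}^{J'}\mu_l\,u_l(x)f_l(x)^2F_l(x)^{n-2}.
\]
Select $J'$ sizes in $\cN$. The square matrix with entries $F_l(x)^{n-2}$ is nonsingular, since by Descartes' rule of signs a nonzero combination of $J'$ distinct powers has at most $J'-1$ positive roots. Thus each $u_l(x)$ is identified. Bayes' rule then gives every $v_m$.

\subsection{Proof of Proposition~\ref{p:res}}
Splitting the signals of the absent bidders into $L$ and $H$ gives $\bar v_n=\sum_kq_kb_k$. Proposition~\ref{p:rec} gives $a_{k-1}\le b_k\le a_k$ and identifies the $a_k$ that appear. The weights $q_k$ are determined by $g_N$.

Now let values lie in $[0,1]$, and define $K$ and $\kappa$ with $m=n$. Bidder 1 has the highest of the first $n$ signals with probability $1/n$. The average width is the expectation of the nonnegative variable $a_K(X_1)-a_{K-1}(X_1)$ conditional on this event. Since $\sum_k(a_k-a_{k-1})\le1$, it is at most
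\[
n\,\E\big[a_K(X_1)-a_{K-1}(X_1)\big]\le n\,\E\kappa(X_1)\le\frac{6n}{\sqrt{N-n+1}},
\]
where the last inequality is Lemma~\ref{l2}.

\end{document}
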